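\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\Tw}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\adj}{adj}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}

\begin{document}

\title{Vanishing Twist near Multiply Pinched Tori\\ and Hyperbolic Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that near a non-degenerate, non-splitting singular fibre through a
hyperbolic equilibrium, an integrable Hamiltonian system with at least three
degrees of freedom has twistless tori on every nearby non-critical energy
level, whatever the eigenvalues. From four degrees of freedom on this includes
the critical level. For two degrees of freedom we count the twistless tori near
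a focus-focus fibre with $k$ pinch points. If a certain sum of eigenvalue ratios
is non-zero, their number on each nearby non-critical level is odd and at most
$2k-1$. For analytic systems it is at most $2k$ without this condition. Both
bounds are attained.

\vspace*{1ex}
\noindent
Math. Class.: 37J35, 37J40, 70H06, 70H08
\end{abstract}

\section{Introduction}

Let $H$ be a smooth Liouville integrable Hamiltonian with $n$ degrees of
freedom and energy-momentum map $F=(H,F_2,\dots,F_n)$. Values of $F$ are
written $c$, and the first component of $c$ is the energy $h$. Near a regular
torus $H$ is a function of the actions $I$, and the motion has frequencies
$\nu=\partial H/\partial I$. The isoenergetic KAM theorem \cite{Arnold}
requires that
\begin{equation}\label{eq:D}
 D=\det\begin{pmatrix}\partial^2H/\partial I^2&\nu\\ \nu^t&0\end{pmatrix}
\end{equation}
be non-zero. An invertible real linear change of the actions multiplies $D$ by
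a positive number, so the sign of $D$ is a property of the torus. A torus with
$D=0$ is called twistless. For $n=2$ these tori are the critical points of the
rotation number $W=\nu_2/\nu_1$ at fixed energy. Under perturbation they give
rise to meandering invariant tori, see \cite{Simo,DMS} and the recent
genericity theorem of Kaloshin, Koval and Pan \cite{KKP}.

We look for twistless tori near a compact connected component $\Lambda$ of
$F^{-1}(0)$ on which all critical points of $F$ are non-degenerate. We assume
that $\Lambda$ contains a hyperbolic equilibrium of $H$, i.e.\ one with no
eigenvalue on the imaginary axis. There we use the normal form of Vey
\cite{Vey} in the analytic case and of Eliasson \cite{Eliasson,MZ} in the
smooth case (see \cite{KO} for comments on the literature). It provides local
coordinates $(x_a,\xi_a)$, $a=1,\dots,s$, where each pair is either real (a
saddle block) or complex (a focus-focus block). The symplectic form is
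$\sum\Re(\dee x_a\wedge\dee\xi_a)$, and $F$ commutes with the real and
imaginary parts of $q_a=x_a\xi_a$. The quadratic part of $H$ is
\begin{equation}
 H_2=\sum_a(\alpha_a\Re q_a+\omega_a\Im q_a),\qquad\alpha_a>0,
\end{equation}
with eigenvalues $\pm\alpha_a\pm\imag\omega_a$, where $\omega_a=0$ for a saddle
block. The time one map of $\Re(\gamma q_a)$ changes only the block $a$, by
\begin{equation}\label{eq:flow}
 (x_a,\xi_a)\mapsto(\exp(\gamma)x_a,\exp(-\gamma)\xi_a).
\end{equation}

Dullin and V\~u Ng\d{o}c \cite{DV04} treated the case in which $n=2$ and the
only critical point on $\Lambda$ is a focus-focus point with $\omega\ne0$. They
proved that each small energy $h\neq0$ carries exactly one twistless torus near
$\Lambda$. They left the case $\omega=0$ undecided, and indicated without proof
that similar results hold for several critical points. Later they studied
saddle-saddle points, again for $n=2$ \cite{DV07}. Particular systems were
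analysed by Horozov \cite{Horozov} and by Dullin and Ivanov \cite{DI}. For
arbitrary $n$ the closest result is Zung's theorem on the Kolmogorov condition
near saddle singularities \cite{Zung07}. We know of no corresponding result
about the zeros of \eqref{eq:D}.

Our first theorem covers any number of pinch points, and allows $\omega=0$.
Let $n=2$ and let the critical points $m_1,\dots,m_k$ on $\Lambda$ all be of
focus-focus type. Then $\Lambda$ is a $k$ times pinched torus, and near
$\Lambda$ there is an integral $L$ that generates a circle action
\cite{Zung97}. Its value is denoted by $l$. Choosing the normal forms so that
$L=\Im q$ at every $m_i$ fixes the relative signs of the $\omega_i$. Put
\begin{equation}
 \Theta=\sum_{i=1}^k\frac{\omega_i}{\alpha_i}.
\end{equation}

\begin{teo}\label{teo:count}
Fix a sufficiently small $\delta>0$, and let $N(h)$ be the number of twistless
tori near the $k$ times pinched torus with energy $h$ and $|l|<\delta$, counted
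with multiplicity. The following holds for all sufficiently small $h\ne0$.
\begin{enumerate}
\item[(i)] If $\Theta\ne0$, then $N(h)$ is odd and $N(h)\le2k-1$.
\item[(ii)] Let $\Theta=0$, and let the twist $\partial_lW(0,l)$ on the critical
level be either identically zero or not flat at $l=0$, as is always the case
for an analytic system. Then $N(h)\le2k$ and $N(h)+N(-h)\le4k-2$.
\end{enumerate}
These bounds are attained for every $k$.
\end{teo}

The theorem of \cite{DV04} is the case $k=1$ of (i). Neither half of it
survives unchanged for $k>1$. Uniqueness fails because the bounds are attained,
and existence fails for a system with $k=2$ and $\omega_1=-\omega_2\neq0$.
Without the hypothesis on the twist in (ii), $N(h)$ can be infinite.

With more degrees of freedom existence requires no condition like
$\Theta\ne0$. We make the customary assumption that $\Lambda$ is
\emph{non-splitting} \cite{Zung96,Zung07}: the set $\Delta$ of critical values
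of $F$ near $\Lambda$ is a union of smooth submanifolds
$\Delta_1,\dots,\Delta_s$ in general position, one for each block, and it is
also the set of critical values of $F$ near any compact orbit in $\Lambda$. The
number of equilibria on $\Lambda$ is arbitrary.

\begin{teo}\label{teo:main}
Let $n\ge3$, and let $\Lambda$ be a compact, non-degenerate, non-splitting
fibre containing a hyperbolic equilibrium. Let $U$ be a neighborhood of
$\Lambda$. For every sufficiently small $h\ne0$ there is a connected family of
regular tori of energy $h$ in $U$ on which $D$ takes both signs. In particular
the twistless tori of energy $h$ form a set of dimension at least $n-2$. If
$n\ge4$ the same is true for $h=0$.
\end{teo}

The ranges of $n$ and $h$ cannot be enlarged. Hyperbolicity is also exactly the
right condition on the eigenvalues. For every non-zero spectrum containing an
imaginary pair there is a system with no twistless torus near $\Lambda$, see
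section~\ref{sec:critical}.

The hardest case of Theorem~\ref{teo:main} is that of real eigenvalues. There
the leading term of $D$ vanishes on the whole critical level, and the next term
contains semi-global invariants about which nothing is assumed. We control it
by summing over all families of tori adjacent to $\Lambda$.

\section{Rotation Number}\label{sec:rot}

Let $\Lambda$ be a $k$ times pinched torus. Since $\alpha_i\ne0$ we may use
$c=(h,l)$ as coordinates. Near $m_i$ the function $q$ equals $\zeta_i(H,L)$,
where $\zeta_i$ is smooth and
\begin{equation}\label{eq:zeta}
 \zeta_i=g_i(h,l)+\imag l=\frac{h-\mu_il}{\alpha_i}+O(|c|^2),\qquad
 \mu_i=\omega_i-\imag\alpha_i .
\end{equation}
One action is $I_2=L$. By \cite{Ngoc,PT} the other one satisfies
\begin{equation}\label{eq:I1}
 2\pi\,\dee I_1=\dee S-\sum_i\Re(\ln\zeta_i\,\dee\zeta_i)
\end{equation}
with $S$ smooth at the origin. The argument is recalled in
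section~\ref{sec:periods}. For an analytic system $g_i$ and $S$ are analytic.

For examples we use the gluing construction of the same papers. Given smooth
$g_i$ with $g_i(0)=0$ and $\partial_hg_i(0)>0$, take $k$ copies of
$\{|x|,|\xi|\le1,\ |x\xi|\text{ small}\}$ with $F=\zeta_i^{-1}(x\xi)$. Identify
the Lagrangian section $x=1$ of each copy with the section $\xi=1$ of the
cyclically next one, preserving $F$, and extend the identification by the flows
of $H$ and $L$. This gives \eqref{eq:I1} with $S=0$. Displacing one section by
the flow of $S\circ F$ realizes any $S$ with $\dee S(0)=0$.

Solving \eqref{eq:I1} for $\dee h$ shows that $W=-\partial_lI_1$, hence
\begin{equation}\label{eq:W}
 2\pi W=\sum_i\Re(\partial_l\zeta_i\ln\zeta_i)-\partial_lS .
\end{equation}
We measure the twist by the single-valued function $\Tw=2\pi\,\partial_lW$.

\begin{lem}\label{lem:twist}
The twist is $\Tw=\Tw_0+R$, where
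\begin{equation}\label{eq:T0}
 \Tw_0(h,l)=\sum_i\frac1{\alpha_i}\Re\frac{\mu_i^2}{h-\mu_il},
\end{equation}
$R=O(\ln|c|)$, and the derivatives of $R$ of order $j\ge1$ are $O(|c|^{-j})$.
For $h/l\to0$,
\begin{equation}\label{eq:T0exp}
 \Tw_0=-\frac{\Theta}{l}-\Gamma\frac{h}{l^2}+O\Big(\frac{h^2}{|l|^3}\Big),
 \qquad\Gamma=\sum_i\frac1{\alpha_i}>0 .
\end{equation}
On the critical level
\begin{equation}\label{eq:Tcrit}
 \Tw(0,l)=-\Theta/l+f_1(l)\ln|l|+f_2(l),\qquad
 f_1(l)=\sum_i\partial_l^2g_i(0,l),
\end{equation}
where $f_1,f_2$ are smooth, and analytic if the system is.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:W} gives
\[
 \Tw=\sum_i\Big(\Re\frac{(\partial_l\zeta_i)^2}{\zeta_i}
 +\partial_l^2g_i\ln|\zeta_i|\Big)-\partial_l^2S .
\]
Replacing $\zeta_i$ by its linear part $z_i$ in the first term yields $\Tw_0$.
The error is a smooth function of order $|c|^2$ divided by $\zeta_iz_i$. Both
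$|\zeta_i|$ and $|z_i|$ are comparable to $|c|$, so the error and the remaining
terms obey the bounds claimed for $R$. The geometric series gives
\eqref{eq:T0exp}. Finally $\zeta_i(0,l)/l$ is smooth, and its value
$-\mu_i/\alpha_i$ at $l=0$ is non-zero. This gives \eqref{eq:Tcrit}.
\end{proof}

The inequality $\Gamma>0$ is what makes the case $\Theta=0$ tractable: the line
$h=0$ is never a multiple zero of $\Tw_0$.

\section{Vanishing Twist}

We now prove Theorem~\ref{teo:count}. By \eqref{eq:T0exp} the real polynomial
\begin{equation}
 P(y)=\Tw_0(1,y)\prod_i|1-\mu_iy|^2
\end{equation}
has degree exactly $d=2k-1$ if $\Theta\ne0$, and exactly $d=2k-2$ if
$\Theta=0$. Choose a small $\eta>0$ such that all its real roots satisfy
$|y|<1/\eta$. We split the energy level into an inner part $|l|\le|h|/\eta$ and
two outer parts $|h|/\eta\le\pm l\le\delta$.

On the inner part put $l=hy$. By Lemma~\ref{lem:twist} the function
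$h\Tw(h,hy)\prod|1-\mu_iy|^2$ converges to $P$ with all derivatives as $h\to0$.
For small $h$ its derivative of order $d$ therefore has no zero. By Rolle's
theorem the function has at most $d$ zeros, counted with multiplicity. Its
signs at $y=\pm1/\eta$ show that this number has the parity of $d$.

On the outer parts $l\Tw=-\Theta+O(\eta+\delta|\ln\delta|)$. If $\Theta\ne0$
there are no zeros there, and (i) follows. The same estimate shows that in this
case the critical level has no twistless torus near $\Lambda$. Part (ii)
follows from the next lemma, because each half $\pm l>0$ contributes for at
most one sign of $h$.

\begin{lem}\label{lem:outer}
Under the hypotheses of (ii), the outer part $\pm l>0$ contains exactly one
zero of $\Tw$ if $h\,\Tw(0,\pm\delta)>0$, and none otherwise. This zero is
simple.
\end{lem}

\begin{proof}
On the outer parts write
\[
 l^2\Tw(h,l)=l^2\Tw(0,l)-hK(h,l),\qquad
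 K=-\int_0^1l^2(\partial_h\Tw)(rh,l)\,\dee r .
\]
The function $l^2\partial_h\Tw_0$ is a smooth function of $h/l$ with value
$-\Gamma$ at $0$. With the bounds on $R$ this gives
$K=\Gamma+O(\eta+\delta)$ and $l\partial_lK=O(\eta+\delta)$. The zeros of $\Tw$
are thus the solutions of $\psi=h$, where $\psi=l^2\Tw(0,l)/K$. If
$\Tw(0,\cdot)$ vanishes identically there are none.

Otherwise $f_1$ and $f_2$ in \eqref{eq:Tcrit} are not both flat. Then
$\Tw(0,l)$ is asymptotic to a non-zero multiple of $l^p$ or of $l^p\ln|l|$ for
some integer $p\ge0$, and $l\partial_l\ln|\Tw(0,l)|\to p$. For small $\eta$ and
$\delta$ it follows that on each outer part $\psi$ has the sign of
$\Tw(0,\pm\delta)$, and that $l\partial_l\ln|\psi|\ge1$. Hence $|\psi|$
increases with $|l|$, with non-zero derivative. At $|l|=|h|/\eta$ it is
$O(h^2\ln|h|)$, which is less than $|h|$. At $|l|=\delta$ it is bounded below
independently of $h$. The lemma follows.
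\end{proof}

For an analytic system $f_1$ and $f_2$ are flat only if they vanish, so the
hypothesis on the twist in (ii) holds.

To see that the bounds are attained take distinct non-zero $\omega_i$ and
$\alpha_i=\eps$. As $\eps\to0$,
\[
 \eps\,\Tw_0(x,1)\to\sum_i\frac{\omega_i^2}{x-\omega_i},\qquad
 x\notin\{\omega_1,\dots,\omega_k\}.
\]
The limit is negative just to the left of each $\omega_i$ and positive just to
the right. For small $\eps$ the function $\Tw_0(x,1)$ therefore has $2k-1$
distinct real zeros, and $x=0$ can be one of them only if $\Theta=0$. So $P$ has
$d$ simple real roots $y=1/x$, and the inner part contains $d$ twistless tori.
Choosing $\sum\omega_i\neq0$ gives $N(h)=2k-1$. For (ii) choose
$\sum\omega_i=0$; for $k=1$ take $\omega_1=0$, so that $d=0$. Also choose the
$g_i$ with $f_1(0)\ne0$. Then $\Tw(0,\delta)$ and $\Tw(0,-\delta)$ have the
same sign. By Lemma~\ref{lem:outer}, $N(h)=2k$ on one side of the critical
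energy and $N(h)=2k-2$ on the other. This completes the proof of
Theorem~\ref{teo:count}.

Two examples show that the hypotheses are needed. First let $k=2$, $S=0$, and
let the $g_i$ be linear with $\alpha_1=\alpha_2=\alpha$ and
$\omega_1=-\omega_2=\omega$, where $0<\omega<\alpha$. Then $\Tw=\Tw_0$, and
with $\mu=\omega-\imag\alpha$
\[
 \Tw_0(1,y)=\frac2\alpha\,\frac{\omega^2-\alpha^2-|\mu|^4y^2}{|1-\mu^2y^2|^2}<0 .
\]
Both equilibria have non-real eigenvalues, but no torus with $h\ne0$ is
twistless.

Next let $k=1$, $g_1=h$ and $S=S(l)$, so that $\Tw=-h/(h^2+l^2)-S''(l)$. Take a
smooth $\chi$ supported in $(1,2)$ and equal to $1$ on an interval. Put
$h_j=\exp(-j^2)$ and $S''=-\sum_{j\geq1}\chi(2^jl)h_j/(h_j^2+l^2)$. This
function is smooth and flat at $0$, and every level $h=h_j$ contains an
interval of twistless tori.

\section{Period Lattice}\label{sec:periods}

From now on $\Lambda$ is as in Theorem~\ref{teo:main}. A linear form $f$ on
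$\R^n$ acts on phase space by the time one map of $f\circ F$. We call this the
joint flow with time $f$.

By Zung's theorem \cite[Theorem 7.3]{Zung96} a finite covering of a saturated
neighborhood of $\Lambda$ is homeomorphic, together with its foliation, to a
direct product with one factor for each block. The singular fibre of a saddle
factor is a connected four-valent graph, and that of a focus-focus factor is a
pinched torus. In both cases we call its critical points \emph{vertices} and
its regular orbits (intervals or cylinders) \emph{edges}. The orbits of the
joint flow in the singular fibre are the products of vertices and edges. A
finite covering changes the actions by a linear map, so we may assume that we
are in the product.

This decomposition is in general not symplectic, nor even smooth \cite{BI}. We
therefore first compare the normal forms at the different equilibria. At each
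of them the quadratic part of $F$ is an invertible linear function of
$(q_1,\dots,q_s)$. Let $z_1,\dots,z_s$ be the components of the inverse. They
are real or complex valued linear forms on $\R^n$.

\begin{lem}\label{lem:coord}
There are linear coordinates on $\R^n$, namely $h_a$ for each block and $l_a$
for each focus-focus block, such that $h=\sum h_a$ and, for suitable normal
forms at all equilibria,
\[
 \alpha_az_a=h_a-\mu_al_a,\qquad\mu_a=\omega_a-\imag\alpha_a,\qquad\alpha_a>0 .
\]
Here $l_a=0$ for a saddle block. The number $\alpha_a$ depends only on the
vertex in the factor $a$. The edges can be oriented so that they arrive along
$x_a=0$ and leave along $\xi_a=0$.
\end{lem}

\begin{proof}
Let $N_a$ be the span of $\Re z_a$ and $\Im z_a$. Consider equilibria $m,m'$
joined by an edge in the factor $a$. For $b\ne a$ both lie in the closure of an
orbit that is singular in the factor $b$ only, and $N_b$ consists of those $f$
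for which $f\circ F$ is critical on this orbit. So $N_b$ is the same at $m$ and
$m'$. At both points $N_1,\dots,N_s$ are the conormal spaces of the components
of $\Delta$, so $N_a$ agrees as well. We can therefore decompose $h=\sum h_a$
with $h_a\in N_a$, independently of the equilibrium.

Let $b$ be any focus-focus block. By \eqref{eq:flow} the elements of $N_b$ that
fix the points of an open orbit adjacent to $m$ and $m'$ are the integer
multiples of $2\pi\Im z_b$. Thus $\Im z_b=\pm l_b$ for a fixed form $l_b$. For
either kind of block, $\alpha_b=0$ would mean $h_b\in\R l_b$. This does not
depend on the equilibrium, and is excluded by hyperbolicity. The substitution
$(x_b,\xi_b)\mapsto(\xi_b,-x_b)$ and complex conjugation now achieve
$\alpha_b>0$ and $\Im z_b=l_b$.

An orbit that is singular in the factor $b$ only consists of equilibria of
$h_b\circ F$, with non-zero eigenvalues $\pm\alpha_b\pm\imag\omega_b$ and
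stable branch $x_b=0$. These data are invariant under the joint flow, so they
depend only on the vertex in the factor $b$. On an edge of this factor the flow
of $h_b\circ F$ is a translation from one end to the other, which orients it.
\end{proof}

For an open orbit $e=(e_1,\dots,e_s)$ let $m(e)$ be the equilibrium formed by
the end points of its edges. Write $\alpha_a(e)$ and $\mu_a(e)$ for the data at
$m(e)$, and put
\[
 w_a^e=h_a-\mu_a(e)l_a .
\]
Fix a small $\eps>0$. In the chart at $m(e)$ the orbit $e$ contains a point
$x=0$, $\xi_a=\eps_a$, where $\eps_a=\eps$ for focus-focus blocks and
$\eps_a=\pm\eps$ for saddle blocks. The submanifold on which $\xi_a=\eps_a$ for
all $a$ is a smooth section $\Pi_e(c)$ of $F$. We call the regular tori through
$\Pi_e(c)$ the \emph{family} $e$.

For a regular value $c$ let $\pi_a$ be the permutation of the open orbits that
replaces $e_a$ by its successor. In a pinched torus the successor is the next
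cylinder. In a graph it is the outgoing edge that bounds, together with $e_a$,
a quadrant $q_a>0$ or a quadrant $q_a<0$, according to the side of $\Delta_a$
on which $c$ lies. For a quantity $f$ depending on the orbit define
\begin{equation}\label{eq:av}
 \av{f}_a=\sum_{e'}\frac{f(e')}{\alpha_a(e')}\Big/\sum_{e'}\frac1{\alpha_a(e')},
\end{equation}
where $e'$ runs through the $\pi_a$-cycle of $e$. For saddle blocks $\ln$ will
mean $\ln|\cdot|$.

The next lemma is proved by the method of \cite{Ngoc}; compare
\cite{Zung07,Wacheux}. What matters for us is that only the grouping into
cycles depends on the sides of the $\Delta_a$, and not the individual terms.

\begin{lem}\label{lem:periods}
On a full neighborhood of $0$ there are smooth $1$-forms $\theta_a^e$, smooth
functions $G_a^e=w_a^e+O(|c|^2)$ with zero set $\Delta_a$, and, for focus-focus
blocks, smooth functions $L_a^e=l_a+O(|c|^2)$, such that on the family $e$ the
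forms $\dee L_a^e$ and
\begin{equation}\label{eq:A}
 \dee A_a=\av{\theta_a-\Re(\ln G_a\,\dee G_a)}_a
\end{equation}
are constant multiples of differentials of actions. The families $e$ and
$\pi_ae$ have the same torus over $c$.
\end{lem}

\begin{proof}
Let $\zeta_a^e=q_a\circ\Pi_e$. Its linear part is $z_a$. Its zeros are critical
values by \eqref{eq:flow}, so they form $\Delta_a$. Since $F$ commutes with
$q$, the relation $q=\zeta^e\circ F$ holds at all points of the chart reached
from the section by the flows \eqref{eq:flow}. In particular
$2\pi\,\dee\Im\zeta_a^e$ is a period, and we put $L_a^e=\Im\zeta_a^e$.

By \eqref{eq:flow} the joint flow with time
$\Re((2\ln\eps-\ln\zeta_a^e)\,\dee\zeta_a^e)$ takes $\Pi_e(c)$ to the section
on which $\xi_b=\eps_b$ for $b\ne a$, and $x_a=\eps$ (focus-focus) or
$x_a=\pm\eps$ (saddle). This section meets $\Lambda$ in the orbit $e'=\pi_ae$,
and it is determined by $a$ and $e'$ alone. Its point over $c=0$ lies on the
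same open orbit as $\Pi_{e'}(0)$. By the implicit function theorem it is taken
to $\Pi_{e'}$ by a time $\sigma_a^{e'}(c)$ that is smooth at $0$.

Adding these times along the cycle of $e$ gives the period
\[
 \sum_{e'}\Big(\sigma_a^{e'}
 +\Re\big((2\ln\eps-\ln\zeta_a^{e'})\,\dee\zeta_a^{e'}\big)\Big).
\]
By the Liouville-Arnold theorem a period that depends smoothly on $c$ is $2\pi$
times the differential of an action. Now substitute
$G_a^e=\alpha_a(e)\zeta_a^e$, collect the smooth terms into $\theta_a^e$, and
divide by $\sum1/\alpha_a(e')$.
\end{proof}

\section{Isoenergetic Determinant}\label{sec:det}

Write $u_a=(h_a(u),l_a(u))$ for the components of $u\in\R^n$, and let $V$ be the
set where all $u_a$ are non-zero. We fix a family $e$ and put
\[
 c=tu,\qquad\tau=-\ln t,\qquad t\to0^+ .
\]
The estimates below are uniform for $u$ in a compact convex subset of $V$. For
such $u$ and small $t$ the value $c$ is regular.

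Let $Q$ be the Hessian of $H$ with respect to the actions, written as a
quadratic form in $\dee c$. Then $D$ is a negative multiple of
$\adj Q(\dee h,\dee h)$, where $\adj$ denotes the adjugate. If $Q$ is invertible
this equals $\Psi\det Q$, where
\begin{equation}
 \Psi=Q^{-1}(\dee h,\dee h)=\nu^t(\partial^2H/\partial I^2)^{-1}\nu
\end{equation}
depends only on the torus. The leading part of $Q$ will be the block diagonal
form
\begin{equation}\label{eq:B}
 B=\sum_aB_a,\qquad B_a=\av{\Re\frac{(\dee w_a)^2}{w_a(u)}}_a .
\end{equation}
For a saddle block $B_a=\dee h_a^2/h_a$. With $\bar\omega_a=\av{\omega_a}_a$
every block satisfies
\begin{equation}\label{eq:Euler}
 B_a(u_a,\cdot)=\dee h_a-\bar\omega_a\dee l_a .
\end{equation}
For a focus-focus block this shows that on the line $h_a=\bar\omega_al_a$ the
vector $u_a$ is isotropic but not in the kernel, so $\det B_a<0$ there. Thus
$\det B_a$ is always a non-zero rational function of $u_a$. Where it does not
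vanish we put $\beta_a=B_a^{-1}(\dee h_a,\dee h_a)$, which is homogeneous of
degree one.

\begin{lem}\label{lem:Q}
As $t\to0$ we have $t\tau Q\to B$. Where $B$ is invertible,
$\Psi/t=\tau\sum\beta_a+O(1)$. If moreover all $\bar\omega_a$ vanish, then
\begin{equation}\label{eq:Psi}
 \Psi/t=\tau\,h(u)+E_e(u)+O(1/\tau),
\end{equation}
with
\begin{equation}\label{eq:E}
 E_e(u)=\sum_a\av{\theta_a|_0(u^\flat)-h_a(u)\ln|w_a(u)|}_a .
\end{equation}
Here $u^\flat$ is obtained from $u$ by setting all $l_a$ to zero.
\end{lem}

\begin{proof}
From \eqref{eq:A} we get
\[
 \dee A_a=\tau(\dee h_a-\bar\omega_a\dee l_a)+Y_a+O(t\tau),\qquad
 \dee^2A_a=-B_a/t+O(\tau),
\]
where $Y_a=\av{\theta_a|_0-\Re(\ln w_a(u)\,\dee w_a)}_a$ and $\dee^2$ is the
Hessian in $c$. The forms $\dee A_a/\tau$ and $\dee L_a$ converge to a basis.
So the $A_a$ and $L_a$ are a system of actions up to an affine map, and we can
write
\[
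 \dee h=\sum\nu_a\dee A_a+\sum\kappa_a\dee L_a,\qquad
 \tau\nu_a=1+O(1/\tau),\quad\kappa_a=O(1).
\]
Evaluating on $\partial/\partial h_b$ gives
$1=\tau\nu_b+\sum_a\nu_aY_a(\partial/\partial h_b)+O(t)$, hence
\begin{equation}\label{eq:nu}
 1/\nu_b=\tau+\sum_aY_a(\partial/\partial h_b)+O(1/\tau).
\end{equation}
Since $h$ is linear in $c$, the chain rule gives
\begin{equation}\label{eq:Q}
 Q=-\sum\nu_a\dee^2A_a-\sum\kappa_a\dee^2L_a .
\end{equation}
Therefore $tQ=\sum\nu_aB_a+O(t)$, and $t\tau Q\to B$. Where $B$ is invertible
we obtain $\Psi/t=\sum\beta_b/\nu_b+O(t\tau^2)$. If $\bar\omega_b=0$, then
$\beta_b=h_b(u)$ by \eqref{eq:Euler}. Inserting \eqref{eq:nu} finishes the
proof.
\end{proof}

The forms $\theta_a^e$ are determined by the dynamics far from the equilibria,
so we do not know the sign of an individual $E_e$. The following suffices.

\begin{lem}\label{lem:signs}
Let $n\ge3$. For either sign there are a family $e$ and a point $u\in V$ with
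$h(u)=0$ at which $B$ is invertible and $E_e(u)$ has that sign.
\end{lem}

\begin{proof}
Give $e$ the weight $\rho(e)=\prod_b1/\alpha_b(e)$. By Lemma~\ref{lem:coord}
only the factor $1/\alpha_a$ varies along a cycle of $\pi_a$. Hence the
averaging \eqref{eq:av} does not change a sum weighted by $\rho$, and
\[
 \bar E(u):=\sum_e\rho(e)E_e(u)
 =\sum_e\rho(e)\sum_a\big(\theta_a^e|_0(u^\flat)-h_a(u)\ln|w_a^e(u)|\big).
\]
The permutations have dropped out, so this formula holds on all of $V$. In
particular $\bar E(-u)=-\bar E(u)$.

We claim that $\bar E$ does not vanish identically on $V\cap\{h=0\}$. Let $b$
be a block of smallest dimension. Because $n\ge3$ the other blocks have total
dimension at least two. So there is a point $u$ with $h(u)=0$, $u_b=0$ and
$u_a\ne0$ for $a\ne b$. Take $v$ with $h(v)=0$ and $h_b(v)=1$. The terms with
$a\neq b$ are smooth near $u$, so for $r\to0^+$
\[
 \bar E(u+rv)=\text{const}-\Big(\sum_e\rho(e)\Big)r\ln r+O(r).
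\]
This is not identically zero, which proves the claim.

The hyperplane $h=0$ projects onto each block. The points at which $B$ is
invertible for every family are therefore dense in it, and we can choose such a
point $u$ with $\bar E(u)\ne0$. Since $B$ is odd, it is also invertible at
$-u$. At one of $\pm u$ the sum $\bar E$ has the required sign, and then so has
one of its terms.
\end{proof}

We can now prove Theorem~\ref{teo:main} for $h\ne0$. There are two cases.

Suppose first that in some family $\bar\omega_a\ne0$ for some block, say for
$a=1$. Choose a vector $u'$ in the other blocks with $h(u')\ne0$, and with
$u_b'\ne0$ and $\det B_b\ne0$ for all $b\ne1$. For small $r>0$ consider the
segment
\[
 u_1=(-r\,h(u'),y),\qquad u_b=ru_b'\quad(b\ne1),\qquad-1\le y\le1 .
\]
It lies in $V\cap\{h=0\}$. The product $\prod_{b\ne1}\det B_b$ is constant along
it, and
\[
 \frac{\adj B(\dee h,\dee h)}{\prod_{b\ne1}\det B_b}
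 =B_1\Big(\frac{\partial}{\partial l_1},\frac{\partial}{\partial l_1}\Big)
 +\det B_1\sum_{b\ne1}\beta_b .
\]
At $y=\pm1$ the right hand side is $\mp\bar\omega_1+O(r)$ by \eqref{eq:Euler}.
Fix a small $r$ and then a small $t$. By Lemma~\ref{lem:Q}, $D$ has opposite
signs at the ends of the segment of regular values $c=tu$. This persists under
small translations of the segment, and these reach every energy near $0$. The
theorem is proved in this case, including $h=0$.

Suppose now that all $\bar\omega_a$ vanish in all families. Fix the sign of the
energy $h_*$, and a vector $v$ such that $h(v)=\pm1$ has this sign. By
Lemma~\ref{lem:signs} choose $e$ and $u$ for which $E_e(u)$ has the opposite
sign. Take $r>0$ so small that the segment $u+[0,r]v$ lies in $V$ and $B$ is
invertible on it. Then take $t_0$ so small that $Q$ is invertible over this
segment for $t\le t_0$, and that $\Psi(t_0u)$ has the sign of $E_e(u)$. The path
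\[
 c(t)=tu+|h_*|v=t\Big(u+\frac{|h_*|}{t}v\Big),\qquad|h_*|/r\le t\le t_0,
\]
consists of regular values of energy $h_*$, and $\det Q\neq0$ along it. For
small $h_*$ the sign of $\Psi(c(t_0))$ is opposite to that of $h_*$, by
continuity. At the other end \eqref{eq:Psi} gives $\Psi/t=\tau r\,h(v)+O(1)$,
which has the sign of $h_*$. So $D$ changes sign along the path, as claimed.

Lemma~\ref{lem:Q} also locates the twistless tori. If the original fibre
contains only one equilibrium, then $\mu_a$ does not depend on $e$. The form
$B$ is then invertible on all of $V$, and the limiting directions in $V$ of
twistless tori form the hyperplane
\begin{equation}
 \sum_a\beta_a=\sum_a\frac{(\alpha_a^2-\omega_a^2)h_a
 +\omega_a(\alpha_a^2+\omega_a^2)l_a}{\alpha_a^2}=0 .
\end{equation}
For a single block this is the tangent line found in \cite{DV04}.

\section{Critical Energy}\label{sec:critical}

It remains to treat $h=0$ when $n\ge4$ and all $\bar\omega_a$ vanish.

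Assume first that block $1$ is of focus-focus type. Choose a point in the other
blocks with $h=0$ at which all components and all $\det B_b$, $b\neq1$, are
non-zero. If there are several other blocks a generic point will do. If there
is only one it is of focus-focus type, and $\det B_b<0$ on $h_b=0$. Let $u'$
run through a short segment through this point, transversal to $h=0$, and put
$u_1=(-r\,h(u'),1)$ and $u_b=ru'_b$. For small $r>0$ this is a segment in
$V\cap\{h=0\}$ on which $B$ is invertible. By \eqref{eq:E}
\[
 E_e(u)=-h(u')\,r\ln r+O(r).
\]
So $E_e$ has opposite signs at the two ends, and by \eqref{eq:Psi} so has $D$.

Assume now that all blocks are saddles. Here we follow $\Psi$ up to the
critical values. Choose smooth coordinates $c_a=h_a+O(|c|^2)$ with
$\Delta_a=\{c_a=0\}$. After multiplying them by smooth functions equal to $1$
at the origin we have $h=\sum c_a$, so that \eqref{eq:Q} remains valid. With
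$\tau_a=-\ln|c_a|$, Lemma~\ref{lem:periods} gives on each orthant
\[
 \dee A_a=\tau_a\,\dee(c_a\phi_a)+\text{a smooth form},
\]
where $\phi_a$ is smooth and $\phi_a(0)=1$. Uniformly for small regular $c$ it
follows that
\[
 \partial_bA_a=\delta_{ab}\tau_a\phi_a+O(1),\qquad
 \partial_b\partial_{b'}A_a=-\delta_{ab}\delta_{ab'}\phi_a/c_a+O(\tau_a),
\]
and the last error is $O(1)$ if $b,b'\ne a$. Hence $\nu_a\tau_a\to1$ as
$c\to0$, and
\begin{equation}\label{eq:diag}
 Q=\sum_a\frac{\nu_a\phi_a}{c_a}\,\dee c_a^2+O(1).
\end{equation}
The diagonal entries tend to infinity, so $Q$ is invertible for all small
regular $c$, as was shown in \cite{Zung07}.

Let $c_b\to0$ while the other coordinates stay fixed and non-zero. Then
$\nu_b\to0$ and $|Q_{bb}|\to\infty$, and the rest of row $b$ stays bounded. The
complementary block of $Q$ tends to the form $Q^*$ that is built in the same
way from the restrictions of $h$ and of the $A_a$, $a\ne b$, to $\Delta_b$. It
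is invertible by \eqref{eq:diag}. Consequently $\Psi$ tends to
$\Psi^*=(Q^*)^{-1}(\dee h,\dee h)$. The limit is the same from both sides of
$\Delta_b$, because for $a\ne b$ the permutation $\pi_a$ does not depend on the
sign of $c_b$.

The computation of Lemma~\ref{lem:Q} applies to $\Psi^*$. On each orthant of
$\Delta_b$ it gives, for $h(u)=0$,
\[
 \Psi^*(tu)/t\to-\sum_{a\ne b}u_a\ln|u_a|+\text{a linear function of }u .
\]
The Hessian of the limit is a non-degenerate form in $n-1\ge3$ variables, so it
cannot vanish on a hyperplane. The limit is therefore not zero on any open
subset of $\{u_b=0,\ h=0\}$.

The hyperplanes $\Delta_a$ cut a small ball in $\{h=0\}$ into convex pieces.
Suppose that in no family does $\Psi$ take both signs on one piece. The wall
between two adjacent pieces contains a point with $\Psi^*\ne0$. So $\Psi$ is
not identically zero on these pieces, and it has the same sign on both. The
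sign therefore depends only on $e$. The families $e$ and $\pi_ae$ have the same
tori, and both signs of $c_a$ occur on $h=0$. Hence the sign is unchanged when
an edge $e_a$ is replaced by either of its two successors. A connected graph
with two incoming and two outgoing edges at each vertex is strongly connected,
so the sign is the same for all $e$. This contradicts Lemma~\ref{lem:signs} and
\eqref{eq:Psi}. Thus $\Psi$, and with it $D$, takes both signs on some piece,
and Theorem~\ref{teo:main} is proved.

For $n=3$ the critical level must be excluded. Take the direct sum of the
system of section~\ref{sec:rot} with $k=1$, $\zeta=h_1+\imag l$ and $S=0$, and
the pendulum $h_2=p^2/2+\cos x-1$. Under direct sums $\Psi$ is additive. By
\eqref{eq:Euler} and \eqref{eq:Q} the first summand contributes exactly
$-h_1\ln|\zeta|$. The pendulum contributes
$-T/T'=h_2(\ln(32/|h_2|)+o(1))$, where $T(h_2)$ is its period. On the regular
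tori with $h_1=-h_2$ we have $|\zeta|\ge|h_2|>0$, so that
\[
 \Psi=h_2\big(\ln(32|\zeta|/|h_2|)+o(1)\big)\ne0 .
\]

Finally consider any spectrum without zero eigenvalues that contains a pair
$\pm\imag\omega$. It is realized by $H=H_0+\omega(x^2+p^2)/2$, where $H_0$ is a
direct sum of rescaled pendulums, anharmonic oscillators and simple focus-focus
systems. Each summand of $H_0$ has a non-degenerate frequency map near its
singular fibre; for the last kind this is proved in \cite{DV04,Rink}. Hence
$D=-\omega^2\det(\partial^2H_0/\partial I^2)$ has no zero near $\Lambda$.

\vspace{2ex}

\noindent\emph{Remark.} The non-splitting condition enters through the product
structure and Lemma~\ref{lem:coord}. We have not been able to decide whether
Theorem~\ref{teo:main} remains true without it.

\end{document}
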